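\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\oB}{\overline B}
\newcommand{\oH}{\overline H}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{A classical approach to volume preserving mean curvature flow for star-shaped sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kim and Kwon: starting from a set with $\rho$-reflection, volume preserving mean curvature flow has a global solution that is a limit of penalized flows, remains star-shaped and converges to a ball. We work with smooth radial graphs. The main step is a curvature estimate that requires only an $L^2$ bound in time on the forcing. The proof also shows that the solution is smooth for positive times and that it converges to one fixed ball.
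\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and a bounded open set $\Om_0\subset\R^n$ with $|\Om_0|=1$. Volume preserving mean curvature flow moves this set with outward normal velocity
\begin{equation}\label{model}
V=-H+\lam(t)\ \hbox{ on }\Gamma_t:=\partial\Om_t,\qquad |\Om_t|=1.
\end{equation}
Here $H$ is the sum of the principal curvatures, positive on spheres. For a smooth flow, $\lam$ is the average $\oH$ of $H$ over $\Gamma_t$.

\medskip

A global theory has to control both the shape of $\Om_t$ and the size of $\lam$. Kim and Kwon \cite{KK} control the shape by the $\rho$-reflection property of Feldman and Kim \cite{FK} (Definition~\ref{def:rho}). They obtain \eqref{model} as the limit for $\delta\to0$ of
\begin{equation}\label{modeld}
V=-H+\lam_\delta(t),\qquad \lam_\delta(t)=\frac{1-|\Om_t|}{\delta}.
\end{equation}
Our purpose is to give a simpler proof of their main theorem. Write $B_r=B_r(0)$ and $r_*=|B_1|^{-1/n}$, and let $\mathcal B(x)=B_{r_*}(x)$.

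\begin{THM}\label{mainthm}
Suppose that $\Om_0$ satisfies $\rho$-reflection with $0<5\rho<r_*$, and put
\[
\delta_0:=\frac{\rho\,(1-|B_{5\rho}|)}{n-1}.
\]
There are viscosity solutions $(\Om^\delta_t,\lam_\delta)$ of \eqref{modeld}, for $0<\delta<\delta_0$, and $(\Om^\infty_t,\lam_\infty)$ of \eqref{model}, defined for all $t\ge0$ and starting from $\Om_0$, such that the following hold.
\begin{itemize}
\item[(a)] There is a sequence $\delta\to0$ along which, for every $T<\infty$,
\[
\max_{0\le t\le T}d_H(\Om^\delta_t,\Om^\infty_t)\to0,\qquad \lam_\delta\rightharpoonup\lam_\infty\ \hbox{ in }L^2([0,T]).
\]
\item[(b)] All the sets $\Om^\delta_t$ and $\Om^\infty_t$ contain $B_{2\rho}$ and are star-shaped with respect to each of its points.
\item[(c)] For some $x_\infty\in\oB_\rho$, we have $d_H(\Om^\infty_t,\mathcal B(x_\infty))\to0$ as $t\to\infty$.
\end{itemize}
Moreover, these flows are smooth for $t>0$, and the convergence in \textup{(c)} holds in every $C^k$.
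\end{THM}

This contains \cite[Theorem 1]{KK}. The case $\rho=0$ allowed there is covered, since $0$-reflection implies $\rho$-reflection for small $\rho>0$. The range $\delta<\delta_0$ is that of \cite[Proposition 3.2]{KK}. Some restriction is necessary, because for large $\delta$ the flow \eqref{modeld} shrinks $\mathcal B(0)$ to a point. In \cite{KK}, part (c) is obtained modulo translations (see Theorem 5.1 there), and the smoothness of $\Om^\infty_t$ is left open.

\medskip

The proof in \cite{KK} rests on the theory of \eqref{modeld} from \cite{KK0}, on constrained minimizing movements, on comparison and stability for viscosity solutions with integrable forcing, and on a continuity estimate for the perimeter. None of these is used here. Besides linear parabolic theory, we quote only the standard evolution equations for the curvature and Alexandrov's theorem. We now describe the three parts of the argument and their sources.

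\medskip

{\bf Geometric properties.} The reflection property is equivalent to the inequality $|x|^2-|y|^2<2\rho|x-y|$ for $x\in\Om$, $y\notin\Om$. This inequality, and the resulting bound $2\rho$ on the oscillation of the radius, appear in Kwon and Liu \cite[Lemma 3.5 and Proposition 3.4]{KL}. We use it in two further ways. It says that $\Om=\{|x|^2<G\}$ with $G$ a $2\rho$-Lipschitz function, so the initial set can be smoothed by mollifying $G$. It also shows that only planes tangent to $B_\rho$ need be considered, and for these the weak maximum principle on a hemisphere suffices. For moving planes in curvature flows see Chow and Gulliver \cite{CG} and, with a constraint, McCoy \cite{Mc}. The combination of reflection with a spherical barrier for \eqref{modeld} comes from \cite{KK0}.

\medskip

{\bf Regularity and the multiplier.} Minkowski's identity and the decay of energy bound $\lam$ in $L^2$ on unit time intervals. For \eqref{model} this computation is in Lambert and M\"ader-Baumdicker \cite[Section 3]{LM}, and time-discrete $L^2$ bounds are in \cite{MSS,KK}. The obstacle to regularity in \cite{KK} is the absence of an $L^\infty$ bound. Our main point is that no such bound is needed. If $A$ is the second fundamental form and $\nu$ the outer normal, then $Q=\max|A|/(x\cdot\nu-\rho)$ satisfies
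\[
(\log Q)'\le-cQ^2+C(1+\lam^2).
\]
This bounds the curvature for $t>0$, independently of $\delta$ and of the initial curvature. Division by a shifted support function is Tso's device \cite{Tso}, and the computation is modeled on the estimate of Ecker and Huisken for graphs \cite{EH}. The introduction of \cite{KK} already suggests that estimates of the latter kind should apply.

\medskip

{\bf Long-time behavior.} With smooth compactness, the decay of energy gives a sequence of times at which the flow approaches a ball. Reflection about the center of that ball then keeps the flow near it.

Among related results, Kim, Kwon and Po\v z\'ar \cite{KKP} construct viscosity solutions of anisotropic versions of \eqref{model} by means of piecewise constant forcing, and do not treat the asymptotics. For small Lipschitz perturbations of a sphere and $n\le7$, Kwon and Liu \cite{KL} use reflection to prove stability and exponential convergence of flat flows. They report that Cabezas-Rivas and Sinestrari have proved smooth exponential convergence for such perturbations in every dimension. We know that work only through the account in \cite{KL}, and its methods may overlap with ours.

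\medskip

Section~\ref{sec:pre} collects the classical facts and checks that classical flows are viscosity solutions. Section~\ref{sec:geo} contains the geometric bounds. Parts (a) and (b) of Theorem~\ref{mainthm} are proved in Section~\ref{sec:est}, and part (c) in Section~\ref{sec:cov}.

\section{Preliminaries and notions of solution}\label{sec:pre}

\subsection{Notations}
We write $S=S^{n-1}$. The positive constants $c$ and $C$ depend only on $n$ and $\rho$, and subscripts indicate further dependence.

\begin{DEF}[\cite{FK}]\label{def:rho}
A bounded open set $\Om\supset\oB_\rho$ satisfies \emph{$\rho$-reflection} if, for all $e\in S$ and $s>\rho$,
\begin{equation}\label{incl}
\hbox{the mirror image of $\Om\cap\{x\cdot e>s\}$ in the plane $\{x\cdot e=s\}$ lies in $\Om$.}
\end{equation}
\end{DEF}

For a positive function $u$ on $S$, let $\Om(u)=\{r\theta:\theta\in S,\ 0\le r<u(\theta)\}$. Then $|\Om(u)|=\frac1n\int_Su^n$, and the Hausdorff distance satisfies $d_H(\Om(u),\Om(v))\le\|u-v\|_\infty$. Let $\bar g$ be the round metric, $D$ its covariant derivative, and $W=(u^2+|Du|^2)^{1/2}$. For smooth $u$, the metric, support function and second fundamental form of $\partial\Om(u)$ are
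\begin{equation}\label{graph}
g_{ij}=u^2\bar g_{ij}+u_iu_j,\qquad \sigma:=x\cdot\nu=\frac{u^2}{W},\qquad A_{ij}=\frac{u^2\bar g_{ij}+2u_iu_j-uu_{ij}}{W}.
\end{equation}
Conversely, a smooth bounded domain with $x\cdot\nu>0$ on its boundary equals $\Om(u)$ for a smooth $u$, since rays from the origin cross the boundary only outwards and transversally. For $\Om_t=\Om(u(\cdot,t))$, the law $V=-H+\lam$ is the quasilinear parabolic equation
\begin{equation}\label{pde}
u_t=\frac Wu\,(\lam-H)=g^{ij}u_{ij}+b(u,Du)+\lam(t)\frac Wu,
\end{equation}
where $b$ is smooth for $u>0$.

\begin{DEF}
A \emph{radial flow} on $[0,T)$ consists of a positive $u\in C(S\times[0,T))$ and of $\lam\in L^1_{loc}([0,T))$ that are smooth and satisfy \eqref{pde} for $t>0$. It is a \emph{smooth radial flow} if they are smooth up to $t=0$.
\end{DEF}

\subsection{Classical facts}\label{sec:facts}

\emph{Short-time existence.} For $\delta>0$, every positive $u_0\in C^\infty(S)$ is the initial value of a smooth radial flow solving \eqref{modeld} for a short time. The volume term does not affect the usual proof \cite[Chapter VIII]{Lie}. Indeed, consider the functions $v$ on $S\times[0,T]$ for which $v-u_0$ and $Dv-Du_0$ have $C^{\alpha,\alpha/2}$ norm at most $\frac12\min u_0$. Evaluate $g^{ij}$, $b$ and $\lam_\delta W/u$ at $v$, and solve the resulting linear equation \eqref{pde} with initial value $u_0$. Schauder estimates bound the solution in $C^{2+\alpha,1+\alpha/2}$, uniformly in $v$ and $T\le1$. For small $T$ this defines a continuous compact map of a closed convex set to itself. It has a fixed point, which is smooth by bootstrapping.

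\medskip

\emph{Evolution equations.} Let $L=\partial_t-\Delta_{\Gamma_t}$, with $\partial_t$ taken along normal trajectories. A smooth solution of $V=-H+\lam(t)$ satisfies
\begin{align}
L\sigma&=|A|^2\sigma-2H+\lam,\label{evs}\\
L|A|^2&=-2|\nabla A|^2+2|A|^4-2\lam\tr A^3,\label{evA}\\
L|\nabla^kA|^2&\le-2|\nabla^{k+1}A|^2+C_k|\nabla^kA|\Big(\sum_{i+j+l=k}|\nabla^iA||\nabla^jA||\nabla^lA|+|\lam|\sum_{i+j=k}|\nabla^iA||\nabla^jA|\Big).\label{evk}
\end{align}
The first follows from $\partial_t\nu=\nabla H$ and $\Delta\sigma=H+x\cdot\nabla H-|A|^2\sigma$. For the others see \cite{Hui}, where the computation uses only that $\lam$ is constant in space.

\medskip

\emph{Alexandrov's theorem} \cite{Ale}. A smooth, closed, connected, embedded hypersurface of $\R^n$ with constant mean curvature is a sphere.

\subsection{Viscosity solutions}
This subsection serves only to match the notion of solution in \cite{KK}. Here $D$ is the Euclidean gradient, stars denote semicontinuous envelopes, and $F(p,X)=\tr X-|p|^{-2}Xp\cdot p$ for $p\ne0$. Let $\mu$ be continuous on an open time interval. An upper semicontinuous $U$ is a \emph{subsolution with forcing $\mu$} on that interval if
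\begin{equation}\label{sub}
\phi_t\le F^*(D\phi,D^2\phi)+\mu|D\phi|
\end{equation}
at each local maximum of $U-\phi$, for all $\phi\in C^{2,1}$. Supersolutions are defined symmetrically.

\begin{DEF}[{\cite[Section 2]{KK}}]
Let $\lam\in L^1_{loc}([0,\infty))$, $\Lambda(t)=\int_0^t\lam$, and $U(\cdot,t)=\chi_{\Om_t}-\chi_{\Om_t^c}$. The family $(\Om_t)_{t\geq0}$ is a \emph{viscosity solution} of $V=-H+\lam$ if $U^*$ and $U_*$ agree at $t=0$ with the envelopes of $U(\cdot,0)$, and the following holds for all $0\le t_1<t_2$ and $\Theta\in C^1((t_1,t_2))\cap C([t_1,t_2])$, with $\gamma=\Theta-\Lambda$:
\begin{itemize}
\item if $\gamma\ge0$, then $\widehat U(x,t)=\max_{|y-x|\le\gamma(t)}U^*(y,t)$ is a subsolution with forcing $\Theta'$ on $(t_1,t_2)$;
\item if $\gamma\le0$, then $\min_{|y-x|\le-\gamma(t)}U_*(y,t)$ is a supersolution with forcing $\Theta'$ on $(t_1,t_2)$.
\end{itemize}
It solves \eqref{model} if in addition $|\Om_t|=1$, and \eqref{modeld} if $\delta\lam=1-|\Om_t|$.
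\end{DEF}

For continuous $\lam$, the choice $\Theta=\Lambda$ shows that such a family is a viscosity solution in the usual sense.

\begin{prop}\label{prop:visc}
Every radial flow on $[0,\infty)$ is a viscosity solution of $V=-H+\lam$.
\end{prop}

\begin{proof}
Since $u$ is continuous up to $t=0$, we have $U^*(\cdot,t)=1$ exactly on $\overline{\Om_t}$ and $U_*(\cdot,t)=1$ exactly on $\Om_t$. This gives the initial condition. We check the subsolution property. The other one follows in the same way on passing to complements and changing the signs of $\lam$ and $\Theta$.

\medskip

1. Let $U^*-\psi$ have a local maximum at $(y_0,t_0)$, with $t_0>0$. We claim that $\psi$ satisfies \eqref{sub} there with $\mu=\lam$. If $y_0\notin\Gamma_{t_0}$, then $\psi$ has a local minimum and the claim is clear. Otherwise $\psi$ has a local minimum relative to $\{(y,t):y\in\overline{\Om_t}\}$, so
\[
D\psi=-|D\psi|\nu,\qquad \psi_t=(\lam-H)|D\psi|,\qquad 0\le\Delta_{\Gamma_{t_0}}\psi=F(\nu,D^2\psi)+H|D\psi|.
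\]
The claim follows, because $F(\nu,D^2\psi)\le F^*(D\psi,D^2\psi)$ whether or not $D\psi=0$.

\medskip

2. Let $\widehat U-\phi$ have a local maximum at $(x_0,t_0)$. Choose $y_0=x_0+\gamma(t_0)\xi$ with $|\xi|\le1$ and $U^*(y_0,t_0)=\widehat U(x_0,t_0)$. As $\gamma$ is $C^1$ near $t_0$, Step 1 applies to $\psi(y,t)=\phi(y-\gamma(t)\xi,t)$ and gives
\[
\phi_t\le F^*(D\phi,D^2\phi)+\lam|D\phi|+\gamma'\,\xi\cdot D\phi\quad\hbox{at }(x_0,t_0).
\]
If $\gamma(t_0)=0$, then $\gamma'(t_0)=0$ since $\gamma\ge0$. If $\gamma(t_0)>0$, then $x_0$ is a local minimum of $\phi(\cdot,t_0)$ relative to $\oB_{\gamma(t_0)}(y_0)$, so $\xi\cdot D\phi=|D\phi|$. In both cases the last two terms add up to $\Theta'|D\phi|$.
\end{proof}

\section{Geometric Properties of the Approximate Flow}\label{sec:geo}

We use reflection in the form
\begin{equation}\label{R}\tag{$\mathrm R_\rho$}
h(x,y):=\frac{|x|^2-|y|^2}{2|x-y|}<\rho\qquad\hbox{for all }x\in\Om,\ y\notin\Om.
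\end{equation}
With $e=(x-y)/|x-y|$ we have $h(x,y)=\frac{x+y}2\cdot e$, so the plane that reflects $x$ to $y$ is $\{z\cdot e=h(x,y)\}$. Therefore
\begin{equation}\label{omit}
\hbox{\eqref{incl} holds for a given $s$ and all $e\in S$}\iff h\ne s\hbox{ on }\Om\times\Om^c.
\end{equation}
Moving $x$ in the direction $e$ increases $h$. Hence for open $\Om$ the bound $h\le\rho$ on $\Om\times\Om^c$ already implies \eqref{R}. In particular $\rho$-reflection implies \eqref{R}.

\medskip

The goal of this section is the following a priori estimate.

\begin{thm}\label{thm:geo}
Let $0<5\rho<r_*$ and $0<\delta<\delta_0$. Let $(u,\lam)$ be a smooth radial flow on $[0,T)$ that solves \eqref{modeld}, and whose initial set has unit volume and satisfies \eqref{R}. Then for all $t\in[0,T)$ the set $\Om_t$ satisfies \eqref{R}, we have $\sigma\ge2\rho$, and
\begin{equation}\label{C1}
3\rho\le u\le2r_*,\qquad \operatorname{Lip}u(\cdot,t)\le 2r_*^2/\rho.
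\end{equation}
\end{thm}

The proof plays two lemmas against each other. The first derives $\sigma\ge2\rho$ from \eqref{R}, and the second preserves \eqref{R} as long as $\sigma>\rho$. Both hold for every $\rho>0$.

\begin{lem}\label{lem:star}
Let $\Om$ be a bounded open set satisfying \eqref{R}.
\begin{enumerate}
\item If $\Om=\Om(u)$, then $\osc u\le2\rho$. If $|\Om|=1$, then $B_{r_*-2\rho}\subset\Om\subset B_{r_*+2\rho}$.
\item If $B_{3\rho}\subset\Om$, then $\Om$ is star-shaped with respect to each point of $B_{2\rho}$. If also $\partial\Om$ is smooth, then $\sigma\ge2\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $|x-y|\le|x|+|y|$, condition \eqref{R} gives $|x|-|y|<2\rho$ for $x\in\Om$, $y\notin\Om$. If $|\Om|=1$, we also have $\sup_\Om|x|\ge r_*\ge\min_{\Om^c}|y|$. This proves (1).

For (2), suppose that a point $y\notin\Om$ lies on the segment from $z\in B_{2\rho}$ to $x\in\Om$, and let $e$ be the direction of that segment. Then $y\cdot e>z\cdot e$ and $(y\cdot e)^2-(z\cdot e)^2=|y|^2-|z|^2>5\rho^2$. Hence $h(x,y)>y\cdot e>\rho$, a contradiction. On a smooth boundary, star-shapedness gives $(x-z)\cdot\nu\ge0$ for all $z\in B_{2\rho}$, that is, $\sigma\ge2\rho$.
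\end{proof}

\begin{lem}\label{lem:refl}
A smooth radial flow with $\sigma>\rho$ preserves \eqref{R}.
\end{lem}

\begin{proof}
Fix $e\in S$. Since $(x-\rho e)\cdot\nu>0$ on $\Gamma_t$, we can write $\Om_t=\rho e+\Om(v(\cdot,t))$. Both $v$ and
\[
\tilde v(\theta,t):=v(\theta-2(\theta\cdot e)e,\,t)
\]
are smooth solutions of \eqref{pde} with the same $\lam$. Their difference therefore solves a linear parabolic equation, and it vanishes on the boundary of the hemisphere $\{\theta\cdot e>0\}$. The inequality $v\le\tilde v$ on this hemisphere is exactly \eqref{incl} with $s=\rho$. It holds initially by \eqref{omit}, and so at all times by the weak maximum principle.

As $e$ is arbitrary, \eqref{omit} shows that $h\ne\rho$ on $\Om_t\times\Om_t^c$. This product is connected, $h$ is continuous on it, and $h(0,y)<0$. Thus $h<\rho$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:geo}]
By Lemma~\ref{lem:star}, the strict inequalities $3\rho<u<2r_*$ and $\sigma>\rho$ hold at $t=0$. As long as they hold, the two lemmas give \eqref{R}, $\osc u\le2\rho$ and $\sigma\ge2\rho$. Suppose that one of the strict inequalities fails for the first time at $t_0$. The last two bounds persist at $t_0$, so only two cases can occur.

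If $\min u(\cdot,t_0)=3\rho$, then $\Om_{t_0}\subset B_{5\rho}$, and $\lam\ge(1-|B_{5\rho}|)/\delta>(n-1)/\rho$. At the minimum point $H\le(n-1)/(3\rho)$, so $u_t>0$ there.

If $\max u(\cdot,t_0)=2r_*$, then $u(\cdot,t_0)>r_*$, and $\lam<0$. At the maximum point $H>0$, so $u_t<0$ there.

Both conclusions contradict the choice of $t_0$. Finally, $|Du|\le W=u^2/\sigma\le2r_*^2/\rho$.
\end{proof}

To apply the theorem we need smooth initial data.

\begin{lem}\label{lem:data}
The set $\Om_0$ of Theorem~\ref{mainthm} equals $\Om(u_0)$, where $u_0$ is a uniform limit of smooth positive functions $u_0^j$ such that $\Om(u_0^j)$ has unit volume and satisfies \eqref{R}.
\end{lem}

\begin{proof}
If $G$ is $2\rho$-Lipschitz, the set $\{x:|x|^2<G(x)\}$ satisfies \eqref{R}, because $|x|^2-|y|^2<G(x)-G(y)$ for $x$ inside and $y$ outside. Conversely, \eqref{R} shows that $\Om_0$ has this form, with
\[
G(x)=\min_{y\notin\Om_0}\big(|y|^2+2\rho|x-y|\big).
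\]
Mollification gives smooth $2\rho$-Lipschitz functions $G_j$ with $|G_j-G|\le1/j$. Let $|a|\le1/j$. By Lemma~\ref{lem:star}(1) we have $\oB_{3\rho}\subset\Om_0$, so for large $j$ both $|x|^2-G$ and $|x|^2-G_j-a$ are negative on $\oB_{3\rho}$. Outside this ball they increase along rays from the origin with slope at least $4\rho$. Hence
\[
\Om_0=\Om(u_0),\qquad\{|x|^2<G_j+a\}=\Om(u_{j,a}),\qquad|u_{j,a}-u_0|\le\frac1{2\rho j},
\]
and $u_{j,a}$ is smooth in $\theta$ and $a$ by the implicit function theorem. The volume of $\Om(u_{j,a})$ is at most $1$ for $a=-1/j$ and at least $1$ for $a=1/j$. Choose $a$ so that it equals $1$.
\end{proof}

\section{Uniform Estimates and Existence}\label{sec:est}

The constants in the next theorem do not depend on $\delta$, on $T$, or on the smoothness of the initial set.

\begin{thm}\label{thm:est}
In the setting of Theorem~\ref{thm:geo}, we have for $0\le s<t<T$ and $k\in\mathbb N$
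\begin{gather}
\int_0^T\!\!\int_{\Gamma_t}(H-\oH)^2\le C,\qquad\int_s^t\lam^2\le C(1+t-s),\label{L2}\\
\|u(\cdot,t)-u(\cdot,s)\|_\infty\le C\sqrt{t-s}\quad\hbox{if }t-s\le1,\label{hol}\\
\|u(\cdot,t)\|_{C^k(S)}\le C_{k,\tau}\quad\hbox{if }t\ge\tau>0.\label{Ck}
\end{gather}
\end{thm}

We first deduce existence from these bounds.

\begin{cor}\label{cor:exi}
Let $\Om_0$ be as in Theorem~\ref{mainthm}. There are radial flows $(u^\delta,\lam_\delta)$ solving \eqref{modeld} for $0<\delta<\delta_0$, and $(u^\infty,\lam_\infty)$ solving \eqref{model}, which are defined on $[0,\infty)$, start from $\Om_0$, and satisfy \eqref{R}, \eqref{C1} and \eqref{L2}--\eqref{Ck}. They are viscosity solutions with properties \textup{(a)} and \textup{(b)} of Theorem~\ref{mainthm}.
\end{cor}

\begin{proof}
1. Fix $\delta\in(0,\delta_0)$, and take a smooth radial flow solving \eqref{modeld}, with initial value $u_0^j$ from Lemma~\ref{lem:data}, on a maximal interval $[0,T)$. If $T<\infty$, then \eqref{pde}, \eqref{C1} and \eqref{Ck} bound $u_t$ in every $C^k(S)$ near $T$. So $u(\cdot,t)$ converges smoothly to a positive function as $t\to T$, and short-time existence extends the flow. Hence $T=\infty$.

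\medskip

2. Consider radial flows $(u^j,\lam^j)$ on $[0,\infty)$ that solve \eqref{modeld} with parameters $\delta_j\to\delta\in[0,\delta_0)$ and satisfy \eqref{R}, \eqref{C1} and \eqref{L2}--\eqref{Ck}. By the Arzel\`a--Ascoli theorem, interpolation and weak compactness, a subsequence satisfies
\[
u^j\to u\ \hbox{ in }C(S\times[0,T])\hbox{ and in }C([\tau,T];C^k(S)),\qquad\lam^j\rightharpoonup\lam\ \hbox{ in }L^2([0,T]),
\]
for all $k$ and $0<\tau<T<\infty$. The bounds pass to the limit. So does \eqref{R}, since $h\le\rho$ on $\Om_t\times(\overline{\Om_t})^c$, and by continuity on $\Om_t\times\Om_t^c$. As \eqref{pde} is affine in $\lam$, we obtain
\begin{equation}\label{int}
u(\cdot,t)-u(\cdot,s)=\int_s^t\frac Wu(\lam-H)\quad(0<s<t),\qquad1-|\Om_t|=\delta\lam(t)\quad\hbox{for a.e. }t.
\end{equation}
If $\delta=0$, then $|\Om_t|\equiv1$, and differentiating the volume gives $\lam=\oH$ a.e. In both cases, after a change on a null set, $\lam(t)$ is a smooth functional of $u(\cdot,t)\in C^2(S)$. By \eqref{int}, if $t\mapsto u(\cdot,t)$ is $C^m$ from $(0,\infty)$ into every $C^k(S)$, then it is $C^{m+1}$. Thus $(u,\lam)$ is a radial flow. It solves \eqref{modeld} if $\delta>0$ and \eqref{model} if $\delta=0$.

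\medskip

3. Apply Step 2 with $\delta_j\equiv\delta$ to the flows of Step 1. This gives $(u^\delta,\lam_\delta)$. Apply it again to these flows with $\delta_j\to0$. This gives $(u^\infty,\lam_\infty)$ and (a). Part (b) is Lemma~\ref{lem:star}(2), and all the flows are viscosity solutions by Proposition~\ref{prop:visc}.
\end{proof}

It remains to prove Theorem~\ref{thm:est}. We bound $\lam$, then $A$, then the derivatives of $A$. For the rest of the section, $(u,\lam)$ is as in Theorem~\ref{thm:geo}, so that $2\rho\le\sigma\le2r_*$ and $c\le|\Om_t|\le C$.

\begin{lem}\label{lem:L2}
The bounds \eqref{L2} hold.
\end{lem}

\begin{proof}
The divergence theorem, applied to the position vector in $\Om_t$ and on $\Gamma_t$, gives
\[
\int_{\Gamma_t}\sigma=n|\Om_t|,\qquad\int_{\Gamma_t}H\sigma=(n-1)\per(\Om_t).
\]
The first identity shows that $\per(\Om_t)\le C$. Next,
\[
\frac d{dt}\Big(\per(\Om_t)+\frac{(1-|\Om_t|)^2}{2\delta}\Big)=\int_{\Gamma_t}(H-\lam)V=-\int_{\Gamma_t}V^2.
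\]
The initial volume is $1$, so $\int_0^T\!\int_{\Gamma_t}V^2\le C$. This proves the first bound, since $\int_{\Gamma_t}(H-\oH)^2\le\int_{\Gamma_t}(H-\lam)^2$. Finally, multiply $\lam=H+V$ by $\sigma$ and integrate:
\[
n|\Om_t|\,\lam=(n-1)\per(\Om_t)+\int_{\Gamma_t}V\sigma.
\]
Hence $\lam^2\le C+C\int_{\Gamma_t}V^2$, and the second bound follows.
\end{proof}

\begin{prop}\label{prop:A}
For $0<t<T$ we have $|A|^2\le C/\min\{t,1\}$ on $\Gamma_t$.
\end{prop}

\begin{proof}
Put $w=\sigma-\rho\in[\rho,2r_*]$, $q=|A|/w$ and $Q(t)=\max_{\Gamma_t}q$. A closed hypersurface is not flat, so $Q>0$. Where $A\ne0$, equations \eqref{evs} and \eqref{evA} and the inequality $|\nabla|A||\le|\nabla A|$ give
\[
\frac{L|A|}{|A|}\le|A|^2+|\lam||A|,\qquad\frac{Lw}w=|A|^2+\frac{\rho|A|^2-2H+\lam}w.
\]
At a spatial maximum of $q$ we have $\nabla\log|A|=\nabla\log w$ and $\Delta\log q\le0$. At such a point, by $|H|\le\sqrt n\,|A|$ and Young's inequality,
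\[
\partial_t\log q\le\frac{L|A|}{|A|}-\frac{Lw}w\le|\lam||A|-\frac{\rho|A|^2-2H+\lam}w\le-cq^2+C(1+\lam^2).
\]
The function $Q$ is locally Lipschitz, and wherever it is differentiable, $Q'$ equals $\partial_tq$ at a maximum point. Thus $Y=Q^{-2}$ satisfies the linear inequality
\[
Y'\ge2c-2C(1+\lam^2)Y\quad\hbox{a.e.}
\]
Integrating from $t_0=\max\{t-1,0\}$ to $t$ and using $Y(t_0)>0$, we find
\[
Y(t)\ge2c\,(t-t_0)\exp\Big(-2C\int_{t_0}^t(1+\lam^2)\Big).
\]
The integral is bounded by Lemma~\ref{lem:L2}, and $t-t_0=\min\{t,1\}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:est}]
By \eqref{pde}, \eqref{C1} and Proposition~\ref{prop:A}, $|u_t|\le C(1+t^{-1/2}+|\lam|)$. Together with \eqref{L2}, this gives \eqref{hol}.

We now show by the usual Bernstein induction that $f_k:=|\nabla^kA|^2\le C_{k,\tau}$ for $t\ge\tau$. The case $k=0$ is Proposition~\ref{prop:A}. Assume the bound for all orders below $k$. Let $\tau\le1$, $t_1\in[2\tau,T)$ and $t_0=t_1-\tau$. On $[t_0,t_1]$, \eqref{evk} gives, with $K$ depending only on $n,\rho,k,\tau$,
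\[
Lf_k\le K(1+|\lam|)(1+f_k),\qquad Lf_{k-1}\le-2f_k+K(1+|\lam|).
\]
So $Z=1+f_{k-1}+(t-t_0)f_k$ satisfies $LZ\le2K(1+|\lam|)Z$. By the maximum principle,
\[
\tau\max_{\Gamma_{t_1}}f_k\le\Big(1+\max_{\Gamma_{t_0}}f_{k-1}\Big)\exp\Big(2K\int_{t_0}^{t_1}(1+|\lam|)\Big),
\]
and \eqref{L2} completes the induction. Finally, differentiating the last formula of \eqref{graph} $k$ times bounds $D^{k+2}u$ in terms of $f_0,\dots,f_k$, $\|u\|_{C^{k+1}}$ and $\min u$. Starting from \eqref{C1}, we obtain \eqref{Ck}.
\end{proof}

\section{Large-Time Behavior}\label{sec:cov}

Together with Corollary~\ref{cor:exi}, the following result completes the proof of Theorem~\ref{mainthm}.

\begin{thm}
There is $x_\infty\in\oB_\rho$ such that, as $t\to\infty$, $u^\infty(\cdot,t)$ converges in every $C^k(S)$ to the function $\bar u$ with $\Om(\bar u)=\mathcal B(x_\infty)$.
\end{thm}

\begin{proof}
We write $\Om_t$ for $\Om_t^\infty$.

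\medskip

1. By \eqref{L2} there are times $t_j\to\infty$ with $\int_{\Gamma_{t_j}}(H-\oH)^2\to0$. By \eqref{C1} and \eqref{Ck}, we may assume that $u^\infty(\cdot,t_j)$ converges smoothly to a positive function $\bar u$. The set $\Om(\bar u)$ has unit volume and its boundary has constant mean curvature. By Alexandrov's theorem it is a ball $\mathcal B(x_\infty)$, and Lemma~\ref{lem:star}(1) gives $2|x_\infty|=\osc\bar u\le2\rho$.

\medskip

2. In this step we take $x_\infty$ as the origin. Fix $\e\in(0,r_*/5)$. For large $j$ we have $\Om_{t_j}=\Om(v_j)$, with $v_j\to r_*$ in $C^1(S)$. Thus $\Om_{t_j}=\{|x|^2<G_j\}$, where
\[
G_j(x)=r_*^2+\min\{1,2|x|/r_*\}\big(v_j(x/|x|)^2-r_*^2\big),\qquad\operatorname{Lip}G_j\to0.
\]
As in Lemma~\ref{lem:data}, it follows that $\Om_{t_j}$ satisfies $(\mathrm R_\e)$ for some $j$. By Lemma~\ref{lem:star} and $|\Om_t|=1$, condition $(\mathrm R_\e)$ implies
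\begin{equation}\label{trap}
B_{r_*-2\e}\subset\Om_t\subset B_{r_*+2\e},\qquad\sigma\ge2\e.
\end{equation}
By Lemma~\ref{lem:refl}, $(\mathrm R_\e)$ persists as long as $\sigma>\e$. So there is no first time after $t_j$ at which $\min\sigma=\e$, and \eqref{trap} holds for all $t\ge t_j$.

\medskip

3. Since $\e$ is arbitrary, $\bar u$ is the only limit point of $u^\infty(\cdot,t)$ as $t\to\infty$. By \eqref{Ck}, the convergence holds in every $C^k(S)$.
\end{proof}

\end{document}
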